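\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cech}[2]{\textup{\v{C}ech}(#1,#2)}
\newcommand{\norm}[1]{\|#1\|}

\title{A Short Proof for the Maximum Betti Numbers\\ of \v{C}ech Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edelsbrunner and Pach proved that the largest $p$-th Betti number of a \v{C}ech complex of $N$ points in $\R^d$ is $\Theta(N^m)$, with $m=\min\{p+1,\lceil d/2\rceil\}$.
We give a short proof that treats all $d$ and $p$ at once.
One computation of smallest enclosing balls determines the entire \v{C}ech complex of a set of points on parabolas, and the required cycles are boundaries of missing simplices.
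For every $N>d$, this yields $N$ points and a radius with $\beta_p\geq((N-d)/m)^m$.
\end{abstract}

\noindent\textbf{Keywords:} Discrete geometry, \v{C}ech complexes, Betti numbers, smallest enclosing balls.

\section{Introduction}
\label{sec:1}

For a finite set $B\subseteq\R^d$, let $r(B)$ be the radius of the smallest closed ball that contains $B$.
The \emph{\v{C}ech complex} of a finite set $A\subseteq\R^d$ and a radius $\rho$, denoted $\Cech{A}{\rho}$, consists of the non-empty sets $B\subseteq A$ with $r(B)\leq\rho$.
Equivalently, it is the nerve of the closed balls of radius $\rho$ around the points of $A$.
The Nerve Theorem says that the nerve of a finite family of compact convex sets has the homotopy type of their union~\cite{Bor48,EdHa10}.
The \emph{Betti numbers} of the complex, $\beta_p$, therefore count the holes in a union of congruent balls, with $\beta_{d-1}$ counting the voids.
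Throughout, homology is reduced and has coefficients in an arbitrary field.

\smallskip
How many holes can there be?
A union of $N$ translates of a convex body in $\R^3$ may have $\Theta(N^3)$ voids, as shown by Aronov, Cheong, Dobbins and Goaoc~\cite{ACDG16}.
For unit balls in $\R^3$, the boundary of the union can have quadratic complexity even if all balls share a point~\cite{BrDe99}, but the question of quadratically many voids was settled only by Edelsbrunner and Pach~\cite{EdPa26}.
They determined the order of magnitude of every Betti number in every dimension.
We prove their theorem in the following form.

\begin{maintheorem}
Let $d\geq1$, $0\leq p\leq d-1$, and $m=\min\{p+1,\lceil d/2\rceil\}$.
The maximum of $\beta_p(\Cech{A}{\rho})$, over all sets $A$ of $N$ points in $\R^d$ and all radii $\rho$, is $\Theta(N^m)$.
For every $N>d$, this maximum is at least $((N-d)/m)^m$.
\end{maintheorem}

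Here $d$ is fixed and $N$ grows.
The upper bound is the standard half of the theorem, and we repeat the argument of~\cite{EdPa26} for completeness.
Clearly, $\beta_p\leq\binom{N}{p+1}$.
To get $\beta_p=O(N^{\lceil d/2\rceil})$, assume $N\geq d+2$, increase $\rho$ slightly so it differs from every $r(B)$, and then perturb $A$ so that no $d+2$ points lie on a common sphere or hyperplane.
Neither step changes the \v{C}ech complex.
Clip each ball to the Voronoi domain of its center.
The pieces are convex and have the same union as the balls, so their nerve has the same Betti numbers as the \v{C}ech complex.
The vertices of a simplex in this nerve lie on a sphere with no point of $A$ inside.
Hence, $a\mapsto(a,\norm{a}^2)$ maps them to the vertices of a face of the simplicial $(d+1)$-polytope spanned by the image of $A$.
By the Upper Bound Theorem~\cite{McM70}, a $(d+1)$-polytope with $N$ vertices has $O(N^{\lfloor(d+1)/2\rfloor})=O(N^{\lceil d/2\rceil})$ faces, and this bounds $\beta_p$.

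\smallskip
The difficulty is in the lower bound, for which we know of no proof other than that of Edelsbrunner and Pach.%
\footnote{Our description of their proof, and the numbers of their statements, follow the arXiv version of~\cite{EdPa26}.}
In even dimensions, they use the orthogonal circles of Lenz' construction for repeated distances~\cite{Erd60}.
In odd dimensions, they use short circular arcs through the vertices of a regular simplex, and the voids in even dimensions come from a separate suspension argument.
They determine the Delaunay mosaic, prove that its simplices are critical for the radius function, sort them by circumradius, and track births and deaths of cycles.
In odd dimensions, this takes a simultaneous induction on three geometric hypotheses, with two kinds of inductive steps.

\smallskip
We keep the idea of their odd-dimensional configuration and replace its analysis.
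Our points lie on parabolas that agree with their circles to second order, up to scaling.
The near equality of the long distances is their Lemma~4.2, and our formula for the radii extends their Hypothesis~I from Delaunay simplices to all subsets.
Three changes make the proof short.
\begin{itemize}
\item We work with enclosing balls rather than circumspheres.
By a classical duality, $r^2(B)$ is a maximum of weighted sums of squared distances~\cite{ElHe72,LiMc20}.
Small errors in the squared distances thus give small errors in $r^2(B)$, and we need not locate a center or show that a sphere is empty.
\item We write down the cycles in the \v{C}ech complex itself, as boundaries of minimal non-faces.
This is a familiar device; see e.g.~\cite{AAFPP14} for nerves of circular arcs.
\item We let some of the parabolas shrink to single points, so one construction covers both parities of $d$, including the voids.
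\end{itemize}
The resulting proof of the lower bound has no induction, no Delaunay mosaic, and no discrete Morse theory.
From topology, it uses only the definition of simplicial homology.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:2} proves the lower bound.
Section~\ref{sec:3} compares the resulting counts with those in~\cite{EdPa26}.

\section{All Dimensions}
\label{sec:2}

In this section, we obtain the lower bound from the following statement.

\begin{theorem}[Large Betti Numbers in $\R^{k+m-1}$]
\label{thm:large}
For all integers $0\leq j<m\leq k$ and $n\geq1$, there are a set $A$ of $mn+k$ points in $\R^{k+m-1}$ and a radius $\rho_j$ such that $\beta_{k+j-1}(\Cech{A}{\rho_j})\geq n^m$.
\end{theorem}

To deduce the Main Theorem, let $d,p,m$ and $N>d$ be as stated there, and set
\[
  j=\min\{m-1,\,p+1-m\},\qquad k=p+1-j,\qquad n=\lfloor (N-k)/m\rfloor .
\]
Then $0\leq j<m\leq k$ and $k+j-1=p$.
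Furthermore, $k+m-1=\max\{p+1,2m-1\}\leq d$, and therefore $n\geq(N-k-m+1)/m\geq(N-d)/m>0$.
Placing $A$ in $\R^d$ does not change its \v{C}ech complex.
We add $N-mn-k$ points, far from $A$ and from each other.
They are isolated vertices and decrease no Betti number, so $\beta_p\geq n^m\geq((N-d)/m)^m$.

\smallskip
We prove Theorem~\ref{thm:large} in three steps: Section~\ref{sec:2.1} defines the points, Section~\ref{sec:2.2} finds their \v{C}ech complex, and Section~\ref{sec:2.3} exhibits the cycles.
The integers $j,k,m,n$ stay fixed while a real parameter $L>n$ goes to infinity.
The constants in the big-Oh notation may depend on these integers but not on $L$.

\subsection{Construction}
\label{sec:2.1}

Write $\R^{k+m-1}$ as the orthogonal sum of $\R^{k-1}$ and $\R^m$.
Let $u_1,\ldots,u_k\in\R^{k-1}$ be the vertices of a regular simplex with center $0$ and edges of length $\sqrt2$; for $k=1$ this means $u_1=0$.
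Since the $u_i$ have equal norms, $\langle u_i-u_h,u_i\rangle=\frac12\norm{u_i-u_h}^2=1$ whenever $i\neq h$.
Let $e_1,\ldots,e_m$ be an orthonormal basis of $\R^m$.
The set $A$ consists of $k$ \emph{groups}.
For $1\leq i\leq m$, the $i$-th group contains the $n+1$ points
\[
  a_i(t)=\Bigl(L-\frac{t^2}{2L}\Bigr)u_i+t\,e_i,\qquad t=0,1,\ldots,n,
\]
and for $m<i\leq k$, it contains only the point $a_i(0)=Lu_i$.
This makes $mn+k$ points.
We call $t$ the \emph{parameter} of $a_i(t)$.
Within a group, we have
\begin{equation}
  \norm{a_i(s)-a_i(t)}^2=(s-t)^2+O(L^{-2}).
  \label{eqn:short}
\end{equation}
Between groups $i\neq h$, the bending of the parabolas cancels the contribution of the $\R^m$-coordinates:
\begin{align}
  \norm{a_i(s)-a_h(t)}^2
  &=\Bigl\|L(u_i-u_h)-\frac{s^2u_i-t^2u_h}{2L}\Bigr\|^2+s^2+t^2 \nonumber\\
  &=2L^2-(s^2+t^2)+O(L^{-2})+s^2+t^2
   \;=\;2L^2+O(L^{-2}).
  \label{eqn:long}
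\end{align}
These two relations are all we will use about the positions of the points.

\subsection{Radii of Enclosing Balls}
\label{sec:2.2}

A \emph{weighting} of a non-empty finite set $B$ assigns numbers $\lambda_a\geq0$ with sum $1$ to its points.
Its \emph{mean} is $z=\sum_a\lambda_a a$, and its \emph{variance} is
\[
  V(\lambda)=\sum_{a\in B}\lambda_a\norm{a-z}^2
  =\frac12\sum_{a\in B}\sum_{b\in B}\lambda_a\lambda_b\norm{a-b}^2 .
\]
The next lemma is the duality mentioned in the introduction~\cite{ElHe72,LiMc20}; we include its usual proof.

\begin{lemma}[Radius and Variance]
\label{lem:variance}
$r^2(B)$ is the maximum variance of a weighting of $B$.
\end{lemma}

\begin{proof}
Let $x$ be the center of the smallest enclosing ball.
Every weighting satisfies
\[
  V(\lambda)+\norm{z-x}^2=\sum\nolimits_a\lambda_a\norm{a-x}^2\leq r^2(B).
\]
The center lies in the convex hull of the points of $B$ on the bounding sphere.
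Otherwise, a hyperplane separates it from these points, and a small step toward the hyperplane allows for a smaller ball.
Hence, some weighting supported on the sphere has mean $x$, and its variance is $r^2(B)$.
\end{proof}

Now let $B\subseteq A$.
For each group $i$ that $B$ meets, let $\delta_i$ be the difference between the largest and the smallest parameter of a point of $B$ in this group.
Define $w(B)=\sum_i\delta_i^2$, which is an integer.

\begin{lemma}[Radii of All Subsets]
\label{lem:radii}
If $B\subseteq A$ meets exactly $\ell\geq1$ groups, then
\[
  r^2(B)=\Bigl(1-\frac1\ell\Bigr)L^2+\frac{w(B)}{4\ell^2}+O(L^{-2}).
\]
\end{lemma}

\begin{proof}
Let $i$ range over the groups met by $B$.
We get all weightings of $B$ by choosing total weights $\mu_i\geq0$ with $\sum_i\mu_i=1$ and, independently, a weighting of the points of $B$ within each group.
Let $v_i$ be the variance of the parameter under the weighting within group $i$.
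By \eqref{eqn:short} and \eqref{eqn:long},
\[
  V(\lambda)=L^2\Bigl(1-\sum\nolimits_i\mu_i^2\Bigr)+\sum\nolimits_i\mu_i^2v_i+O(L^{-2}),
\]
uniformly in $\lambda$.
By Lemma~\ref{lem:variance} on the real line, the maximum of $v_i$ is $\delta_i^2/4$.
Writing $c_i=L^2-\delta_i^2/4>0$, the same lemma applied to $B$ gives
\[
  r^2(B)=L^2-\min_\mu\sum\nolimits_i c_i\mu_i^2+O(L^{-2}).
\]
By the Cauchy--Schwarz inequality, $1\leq(\sum_ic_i\mu_i^2)(\sum_i1/c_i)$, with equality if $\mu_i$ is proportional to $1/c_i$.
The minimum is therefore
\[
  \Bigl(\sum\nolimits_i\frac1{c_i}\Bigr)^{-1}
  =\Bigl(\frac{\ell}{L^2}+\frac{w(B)}{4L^4}+O(L^{-6})\Bigr)^{-1}
  =\frac{L^2}{\ell}-\frac{w(B)}{4\ell^2}+O(L^{-2}). \qedhere
\]
\end{proof}

For large $L$, the radii of the finitely many subsets of $A$ are thus ordered first by $\ell$ and second by $w$.
We choose the radius $\rho_j>0$ given by
\begin{equation}
  \rho_j^2=\Bigl(1-\frac1k\Bigr)L^2+\frac{j+1/2}{4k^2}.
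  \label{eqn:rho}
\end{equation}

\begin{corollary}[The \v{C}ech Complex]
\label{cor:cech}
For sufficiently large $L$, a non-empty set $B\subseteq A$ belongs to $\Cech{A}{\rho_j}$ if and only if $B$ misses a group or $w(B)\leq j$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:radii}, $r^2(B)-\rho_j^2$ tends to $-\infty$ if $B$ misses a group, and to the non-zero number $(w(B)-j-\frac12)/(4k^2)$ if it does not.
\end{proof}

\subsection{Counting the Cycles}
\label{sec:2.3}

Fix $L$ as in Corollary~\ref{cor:cech}, and write $K=\Cech{A}{\rho_j}$ and $p=k+j-1$.
Consider the $n^m$ integer vectors $t=(t_1,\ldots,t_k)$ with $0\leq t_i<n$ for $i\leq m$ and $t_i=0$ for $i>m$.
For each of them, define
\begin{align*}
  S_t&=\{a_1(t_1),\ldots,a_k(t_k)\}\cup\{a_i(t_i+1)\mid 1\leq i\leq j\},\\
  T_t&=S_t\cup\{a_{j+1}(t_{j+1}+1)\}.
\end{align*}
These points exist because $j+1\leq m$.
The two sets have $p+1$ and $p+2$ points, both meet all groups, and $w(S_t)=j$ while $w(T_t)=j+1$.
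Corollary~\ref{cor:cech} has two consequences.
\begin{itemize}
\item[(i)] Removing a point from $T_t$ either empties a group or lowers $w$ to $j$.
So all facets of $T_t$ belong to $K$, and after orienting $T_t$, its boundary $\partial T_t$ is a $p$-cycle of $K$.
\item[(ii)] Within each group, the parameters of $S_t$ are consecutive integers, so adding any point to $S_t$ raises $w$ above $j$.
So $S_t$ is not a face of any $(p+1)$-simplex of $K$, and its coefficient in every $p$-boundary of $K$ is zero.
\end{itemize}
Take a linear combination $\gamma=\sum_s\alpha_s\,\partial T_s$ with coefficients not all zero.
Among the vectors $t$ with $\alpha_t\neq0$, pick one with minimum coordinate sum.
If $S_t\subseteq T_s$, then $s_i\leq t_i$ for all $i$, so $s=t$ or $\alpha_s=0$.
The coefficient of $S_t$ in $\gamma$ is therefore $\pm\alpha_t\neq0$, and by (ii), $\gamma$ is not a boundary in $K$.
Hence, the $n^m$ cycles $\partial T_t$ are linearly independent in homology.
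This proves Theorem~\ref{thm:large} and with it the Main Theorem. \qed

\section{Discussion}
\label{sec:3}

Besides the order of magnitude, Edelsbrunner and Pach compute the Betti numbers of their particular sets, and the short proof loses little by comparison.
For $k=m=2$, we have $2n+2$ points in $\R^3$.
At radius $\rho_0$, the complex consists of two disjoint $n$-simplices and the $(n+1)^2$ edges between them, so $\beta_1=(n+1)^2-1$.
At radius $\rho_1$, there are at least $n^2$ voids.
These are the numbers in \cite[Theorem~3.1]{EdPa26}.
For $k=m+1$ and $j=m-1$, we get at least $n^m$ voids from $m(n+1)+1$ balls in $\R^{2m}$.

\smallskip
The other leading coefficients are attained as well.
Let $k=m$ and $0\leq j<\ell\leq k$, and substitute $\ell$ for $k$ in \eqref{eqn:rho}.
By Lemma~\ref{lem:radii}, the simplices are now the sets that meet fewer than $\ell$ groups, and those that meet exactly $\ell$ groups and have $w\leq j$.
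Choose $\ell$ groups, reserve the first of them for the extra point of $T_t$, and choose $j$ of the others to hold two points of $S_t$.
A set $S_t$ lies in a set $T_s$ only if both come from the same choices, so the argument in Section~\ref{sec:2.3} gives
\[
  \beta_{\ell+j-1}\geq\binom{k}{\ell}\binom{\ell-1}{j}\,n^\ell
\]
for $k(n+1)$ points in $\R^{2k-1}$.
The cases $j=0$ and $\ell=k$ are the leading terms for $p\leq2k-2$ in \cite[Theorems~2.1 and~4.1]{EdPa26}, in dimensions $2k$ and $2k-1$.
We do not pursue the lower-order terms.

\smallskip
All our cycles are filled when the radius grows from $\rho_j$ to $\rho_{j+1}$, and for $k\geq2$, the ratio of these radii tends to $1$ as $L$ grows.
Some such behavior is unavoidable: for fixed $\varepsilon>0$, only $O(N)$ holes survive an increase of the radius by the factor $1+\varepsilon$; see Edelsbrunner, Kahle and Kanazawa~\cite{EKK24}.

\end{document}
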